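\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[a4paper,margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}

\title{An $O(\log k)$-Approximation for the\\
Asymmetric Traveling Salesman Problem with $k$ Criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the asymmetric traveling salesman problem (ATSP) with $k$ objective
functions, where $k$ is part of the input and the edge weights are arbitrary
non-negative numbers. Given a budget for every objective, our randomized
algorithm either certifies that no tour meets all budgets or finds a tour that
exceeds none of them by more than a factor of $O(\log k)$. In expectation, each
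budget is exceeded by only a constant factor. The expected running time is
polynomial in both $k$ and the size of the graph. For such algorithms, the best
previous ratio independent of the number of vertices was $O(k)$.

Then we show that a factor of $\Omega(\log k)$ is necessary when rounding the
Held--Karp relaxation, and even when rounding a convex combination of tours.
Thus, the integrality gap of multi-criteria ATSP is $\Theta(\log k)$, which is
asymptotically larger than in the symmetric case.
\end{abstract}

\section{Introduction}

A decision often has to be made once and is then judged in many ways. Think of
fixing the route of a delivery van. The operator counts fuel, every district
counts the noise in its own streets, and every traffic situation gives a
different travel time. Usually, no route is best in all respects.
\emph{Multi-criteria optimization} asks which compromises are possible and how to
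find them.

The \emph{traveling salesman problem} (TSP) is the basic model for such routes.
One-way streets and slopes make it asymmetric. Manthey and Ram~\cite{MR} designed
approximation algorithms for several variants of multi-criteria TSP. For the
asymmetric problem, they needed a strong form of the triangle inequality, and
they asked whether it can be weakened. They also kept the number $k$ of criteria
fixed, since their running times are exponential in $k$.

For a single criterion, asymmetric TSP is now known to admit a constant
approximation ratio~\cite{STV}. The question that remains is what additional
criteria cost. In this paper, we answer it almost completely, with no
assumption on the weights and no bound on $k$: The cost is logarithmic in $k$.

\subsection{Preliminaries}

\paragraph{Graphs and Optimization Problems.}
Let $G=(V,E)$ be a directed graph with $n\ge2$ vertices, possibly with parallel
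edges. A \textbf{cut} is a set $S$ with $\emptyset\ne S\subsetneq V$. The sets of
edges leaving and entering $S$ are $\delta^+(S)$ and $\delta^-(S)$, and
$\delta(S)$ is their union. We identify walks and multisets of edges with their
vectors of multiplicities. For $z\in\mathbb R^E$, a set $A\subseteq E$, and edge
weights $w$, let $z(A)=\sum_{e\in A}z(e)$ and $w(z)=\sum_e w(e)z(e)$.
Inequalities and rounding apply to vectors entry by entry. We write
$[k]=\{1,\ldots,k\}$.

The \textbf{net outflow} of $z$ at $v$ is $z(\delta^+(v))-z(\delta^-(v))$. A
\textbf{circulation} is a vector $z\ge0$ whose net outflow is zero everywhere. It
satisfies $z(\delta(S))=2z(\delta^+(S))$ for all $S$. A \textbf{fractional tour}
is a circulation $x$ with $x(\delta^+(S))\ge1$ for all cuts $S$. The fractional
tours form the Held--Karp relaxation, over which we can optimize in polynomial
time. A \textbf{tour} is an integral fractional tour or, equivalently, a closed
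walk that visits all vertices.

\textbf{ATSP} is the problem of finding a tour of minimum weight, and
\textbf{STSP} is its undirected counterpart. In \textbf{$\Delta$-ATSP} and
\textbf{$\Delta$-STSP}, the graph is complete and the weights obey the triangle
inequality. In \textbf{$\Delta(\gamma)$-ATSP}, they even obey
$w(u,v)\le\gamma\cdot(w(u,s)+w(s,v))$ for distinct $u,s,v$.

\paragraph{Multi-Criteria Optimization.}
An instance of multi-criteria ATSP has $k\ge2$ weight functions
$w_1,\ldots,w_k:E\to\mathbb Z_{\ge0}$. If all of them obey the triangle
inequality, then shortcuts turn any tour into a Hamiltonian cycle without
increasing any objective. So our results apply to the model of Manthey and Ram.
The model with closed walks (cf.\ Gla{\ss}er et al.~\cite{GRW}) is more general,
because different objectives can prefer different paths between two vertices.

A tour $F$ \textbf{meets the budgets} $B_1,\ldots,B_k$ if $w_i(F)\le B_i$ for all
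$i\in[k]$. A \textbf{$\beta$-approximation algorithm} receives an instance and
budgets. It either outputs a tour that meets $\beta B_1,\ldots,\beta B_k$ or
correctly reports that no tour meets $B_1,\ldots,B_k$. Our randomized algorithms
are always correct, and their expected running time is polynomial.

A set of tours is a \textbf{$\beta$-approximate Pareto curve} if, for every tour
$F'$, it contains a tour $F$ with $w_i(F)\le\beta w_i(F')$ for all $i$. Such a
curve may need exponentially many tours in terms of $k$. It can be computed by
solving the budget problem on a grid of budgets~\cite{PY}.

\subsection{Previous Results}

Table~\ref{tab} lists approximation ratios for multi-criteria TSP. Manthey and
Ram~\cite{MR} handled $\Delta(\gamma)$-ATSP for $\gamma<1/\sqrt3$.
Manthey~\cite{M} later obtained a ratio of $\log n+\varepsilon$ for $\Delta$-ATSP
with fixed $k$.

\begin{table}[t]
\centering\small
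\begin{tabular}{|l|c|c|l|}\hline
\textbf{Variant}&\textbf{Ratio}&\boldmath$k$&\textbf{Reference}\\\hline
$\Delta$-STSP&$2+\varepsilon$&fixed&Manthey, Ram~\cite{MR}\\
$\Delta(\gamma)$-ATSP, $\gamma<1/\sqrt3$&
$\frac12+\frac{\gamma^3}{1-3\gamma^2}+\varepsilon$&fixed&Manthey, Ram~\cite{MR}\\
$\Delta$-ATSP&$\log n+\varepsilon$&fixed&Manthey~\cite{M}\\\hline
STSP&$O(\log k/\log\log k)$&arbitrary&from~\cite{CVZ}\\
ATSP&$O(k)$&arbitrary&from~\cite{STV}\\
ATSP&$O(\log n+\log k)$&arbitrary&from~\cite{GHJS}\\
ATSP&$O(\log k)$&arbitrary&this paper\\\hline
\end{tabular}
\caption{Approximability of multi-criteria TSP.}
\label{tab}
\end{table}

Three bounds for arbitrary $k$ follow directly from known work. First, Chekuri et
al.~\cite{CVZ} round fractional spanning trees subject to $k$ budgets with a loss
of $O(\log k/\log\log k)$. Doubling the tree gives this ratio for STSP. Second,
Svensson et al.~\cite{STV} found a constant-factor approximation for
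single-criterion ATSP; see~\cite{TV,V} for improvements. Applied to
$\sum_iw_i/B_i$, it gives a ratio of $O(k)$. Third, Goemans et al.~\cite{GHJS}
sample the edges of a fractional tour at rate $\Theta(\log n)$ and complete the
sample to a tour. With Chernoff bounds, this gives $O(\log n+\log k)$. At a rate
independent of $n$, such a sample generally misses vertices and cannot be
balanced.

Asadpour et al.~\cite{AGMOS} showed how to build directed tours from \emph{thin}
spanning trees, which cross every cut sparsely. Recent preprints by
OpenAI~\cite{OAI} prove that trees of asymptotically optimal thinness exist and
can be found in polynomial time. We use this result as a black box.

Closest in spirit to our work is that of Taziki and Vakilian~\cite{TaV}, who
obtained a ratio of $O(\log k)$ for undirected connectivity augmentation. They
sample at rate $\Theta(\log k)$ and show that the remaining defects are cheap
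even for the sum of all objectives. Our algorithm follows this plan, too. In a
directed tour, however, a cheap additional edge can force an expensive way back.

\subsection{Our Results}

All our algorithms allow $k$ to be part of the input, and all constants hidden by
$O(\cdot)$ are absolute.

We present a randomized $O(\log k)$-approximation algorithm for multi-criteria
ATSP (Section~\ref{sec:main}). The tour it returns also has expected weight
$O(B_i)$ for every $i$. The algorithm rests on a structural result: Every
fractional tour that meets the budgets, and has no edge exceeding one, can be
turned into an Eulerian multigraph of edge connectivity $t=\Theta(\log k)$ and
weights $O(tB_i)$. As consequences, we obtain approximations for min-max ATSP,
for Pareto curves, and for $\ell_p$-norms of the objectives.

To avoid any dependence on $n$, we make all sampling decisions in auxiliary graphs
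on $k^{O(1)}$ vertices, which we call portals (Section~\ref{sec:tools}). With
their help, we round circulations subject to many budgets
(Section~\ref{sec:flows}). This is what pays for the ways back.

Finally, we prove that the factor $\log k$ is optimal for every algorithm that
compares its output to a convex combination of tours (Section~\ref{sec:lower}).
For arbitrary algorithms, a result of Kasperski et al.~\cite{KKZ} excludes a
ratio of $\log^{1-\varepsilon}k$ under a standard assumption.

\section{Portals and Sampling}
\label{sec:tools}

We use four known results. All numbers given to algorithms are rational.

\begin{lemma}[Svensson et al.~\cite{STV}; Carr and Vempala~\cite{CV}]
\label{lem:stv}
There is a constant $\alpha$ such that, given a fractional tour $x$, we can
compute in polynomial time a convex combination of tours that is at most
$\alpha x$. The tours are given as closed walks of polynomial length.
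\end{lemma}

\begin{lemma}[OpenAI~\cite{OAI}]
\label{lem:thin}
There is a constant $\kappa$ with the following property. Given $z\ge0$ with
$z(\delta(S))\ge\lambda>0$ for all cuts $S$, we can compute in polynomial time a
spanning tree $T$ in the support of $z$, ignoring directions, with
$T(\delta(S))\le\frac\kappa\lambda\cdot z(\delta(S))$ for all cuts $S$.
\end{lemma}

The theorem in~\cite{OAI} is stated for multigraphs with multiplicities encoded
in binary. The form above follows by clearing denominators.

\begin{lemma}[Gale; Hoffman; cf.~\cite{S}]
\label{lem:flow}
Let $l\le u$ be vectors on the edges of a directed graph, and let $b$ be a vector
on its vertices with sum zero. There is a $g$ with $l\le g\le u$ and net outflow
$b$ if and only if $b(S)\le u(\delta^+(S))-l(\delta^-(S))$ for all cuts $S$. If
$l$, $u$, and $b$ are integral, then every such $g$ is a convex combination of
integral ones. A solution and such a combination can be computed in polynomial
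time.
\end{lemma}

In particular, if $z$ is a circulation and $l\ge0$, then
\begin{equation}\label{eq:balance}
\begin{gathered}
l(\delta(S))\le z(\delta^+(S))\text{ for all cuts }S\\
\text{implies that there is a circulation }y\text{ with }l\le y\le l+z.
\end{gathered}
\end{equation}
This is how Asadpour et al.~\cite{AGMOS} balance thin trees.

\begin{lemma}[Karger and Stein~\cite{KS}]
\label{lem:count}
Suppose that every cut of a weighted undirected graph on $m$ vertices has weight
at least $t>0$. Then, for every integer $j\ge1$, at most $m^{2j}$ bipartitions
have weight at most $jt$.
\end{lemma}

Until Section~\ref{ssec:cor}, we fix a fractional tour $x$ and assume that the
weights are scaled so that
\begin{equation}\label{eq:norm}
w_i(x)\le1\quad\text{and}\quad w_i(e)\le1
\qquad\text{for all }i\in[k],\ e\in E.
\end{equation}
We write $w=w_1+\cdots+w_k$.

\subsection{Reference Tours and Portals}

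A convex combination can hide extremely heavy vectors behind tiny coefficients.
The following lemma removes them.

\begin{lemma}
\label{lem:few}
Let $z$ be given as a convex combination of non-negative vectors. In polynomial
time, we can select at most $k+1$ of them and a convex combination $z'$ of the
selected vectors such that $w_i(z')\le2w_i(z)$ for all $i$ and the $w$-weights of
the selected vectors sum to at most $6k\cdot w(z)$.
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem in $\mathbb R^k$, some convex combination of at most
$k+1$ of the vectors has the same $k$ weights as $z$. Its coefficients below
$\frac1{2k+2}$ sum to less than $\frac12$. We drop them and rescale the others,
which at most doubles the weights. Now all coefficients are at least
$\frac1{2k+2}$. So the $w$-weights of the selected vectors sum to at most
$(2k+2)\cdot2w(z)\le6k\cdot w(z)$.
\end{proof}

Applying Lemmas~\ref{lem:stv} and~\ref{lem:few} to $x$ gives at most $k+1$
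\textbf{reference tours} $F_j$ and a fractional tour $\bar x=\sum_j\lambda_jF_j$,
where $\sum_j\lambda_j=1$, such that
\begin{equation}\label{eq:ref}
w_i(\bar x)\le2\alpha\ \text{ for all }i,\qquad
\sum_jw(F_j)\le6\alpha k^2.
\end{equation}

Call a sequence of edges \textbf{light} if its weight is at most $1$ for every
$w_i$. Single edges are light by~\eqref{eq:norm}. Any sequence $R$ of edges can be
cut into at most
\begin{equation}\label{eq:pieces}
2w(R)+1
\end{equation}
light pieces: If we greedily cut off longest light prefixes, then any two
consecutive pieces together have $w$-weight greater than $1$.

We cut every reference tour in this way and let $U_0$ be the set of all ends of
the pieces. By~\eqref{eq:ref}, $|U_0|=O(k^2)$. A set $U$ with
$U_0\subseteq U\subseteq V$ is a set of \textbf{portals}. Cutting each reference
tour at every visit to a portal yields its \textbf{$U$-segments}. They are light,
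since they refine the pieces above.

We regard a segment $a$ also as an arc from its first to its last vertex, in a
directed multigraph on $U$ that may have loops. By the \textbf{$U$-segments at
rate $t$}, we mean these arcs with values $p(a)=t\lambda_j$ for the segments $a$
of $F_j$. Every reference tour is closed and visits all portals. Hence,
\begin{equation}\label{eq:seg}
\begin{gathered}
p\text{ is a circulation on }U,\qquad
p(\delta^+(S))\ge t\text{ for all cuts }S\text{ of }U,\\
\text{and}\quad\sum_ap(a)\cdot a=t\bar x\ \text{ as vectors on }E.
\end{gathered}
\end{equation}

\subsection{The Sampling Lemma}

The next lemma is a variant of Karger's sampling theorem~\cite{K}, in the
directed form used by Goemans et al.~\cite{GHJS}. It depends on the number of
vertices but not on the number of arcs. Let
\[
\tau(U)=\bigl\lceil256\ln(|U|+k)+448\bigr\rceil .
\]

\begin{lemma}
\label{lem:sample}
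Let $(U,A)$ be a directed multigraph, let $t\ge\tau(U)$, and let $p\ge0$ satisfy
$p(\delta(S))\ge t$ for all cuts $S$ of $U$. Let $\xi(a)$, $a\in A$, be
independent random variables with mean $0$, values in $[-1,1]$, and variance at
most $p(a)$. Let $c_1,\ldots,c_k:A\to[-1,1]$. With probability at least $0.98$,
\begin{enumerate}
\item[(i)] $|\xi(\delta^+(S))|\le\frac14p(\delta(S))$ for all cuts $S$ of $U$, and
\item[(ii)] $\sum_ac_i(a)\xi(a)\le\sum_a|c_i(a)|\,p(a)+t$ for all $i\in[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $e^r\le1+r+r^2$ for $|r|\le1$, we have $\Ex\,e^{s\xi(a)}\le e^{s^2p(a)}$ for
$|s|\le1$.

Let $q=p(\delta(S))$. By Markov's inequality with $s=\pm\frac18$, the cut $S$
violates~(i) with probability at most $2e^{q/64-q/32}=2e^{-q/64}$. By
Lemma~\ref{lem:count}, at most $2|U|^{2j+2}\le2|U|^{4j}$ cuts have
$jt\le q<(j+1)t$. Thus, (i) fails with probability at most
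\[
4\sum_{j\ge1}\bigl(|U|^4e^{-t/64}\bigr)^j\le4\sum_{j\ge1}e^{-7j}<0.01 .
\]
Furthermore, $\Ex\exp(\sum_ac_i(a)\xi(a))\le\exp(\sum_a|c_i(a)|p(a))$. So (ii)
fails with probability at most $ke^{-t}<0.01$.
\end{proof}

To \textbf{round $p$ randomly} means to choose
$P(a)\in\{\lfloor p(a)\rfloor,\lceil p(a)\rceil\}$ with mean $p(a)$,
independently for all $a$. Then $\xi=P-p$ satisfies the assumptions on $\xi$ in
Lemma~\ref{lem:sample}.

Whenever we apply the lemma, the consequences that we need can be checked by flow
and minimum cut computations and by evaluating weights. We repeat the experiment
until they hold.

\section{Flows and Circulations}
\label{sec:flows}

With one objective, a fractional flow can be rounded without any loss. With $k$
objectives, every integral flow in its decomposition may be bad for some
objective. In this section, we show that the reference tours provide enough spare
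connectivity to round anyway. Running times are polynomial in the input size and
a parameter $\Lambda$, which will be $k^{O(1)}$.

We begin with flows of small total demand.

\begin{lemma}
\label{lem:smallflow}
Let $g\ge0$ have integral net outflow $b$, and let
$\Lambda\ge\max\{k,\|b\|_1,w(g)\}$. In expected polynomial time, we can compute an
integral $g'\ge0$ with net outflow $b$ and $w_i(g')\le8w_i(g)+O(\log\Lambda)$ for
all $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow} with the bounds $\lfloor g\rfloor$ and $\lceil g\rceil$,
the vector $g$ is a convex combination of integral flows with net outflow $b$.
Lemma~\ref{lem:few} selects at most $k+1$ of them, say $g_j$ with coefficients
$\mu_j$. After deleting cycles, each $g_j$ is a sum of $\|b\|_1/2$ directed paths.
Altogether, these are $O(k\Lambda)$ paths of total $w$-weight at most $6k\Lambda$.
By~\eqref{eq:pieces}, we can cut them into $O(k\Lambda)$ light pieces.

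Let $U$ consist of $U_0$ and the ends of these pieces, and let
$t=\tau(U)=O(\log\Lambda)$. Consider the multigraph on $U$ whose arcs are the
$U$-segments at rate $t$ and the pieces, where a piece $a$ of $g_j$ has
$p(a)=\mu_j$. By~\eqref{eq:ref} and~\eqref{eq:seg}, $p$ has net outflow $b$, all
cuts have value at least $t$, and
\[
\sum_aw_i(a)p(a)\le2w_i(g)+2\alpha t .
\]
We round $p$ randomly to $P$ and apply Lemma~\ref{lem:sample} with
$c_i(a)=w_i(a)$.

Let $S$ be a cut of $U$ with $b(S)>0$. Then
$p(\delta^+(S))\ge\frac12p(\delta(S))$, and (i) yields
\[
2P(\delta^+(S))\ge2p(\delta^+(S))-\tfrac12p(\delta(S))
\ge p(\delta^+(S))\ge b(S).
\]
For the other cuts, $2P(\delta^+(S))\ge b(S)$ is trivial. By
Lemma~\ref{lem:flow}, there is an integral flow between $0$ and $2P$ with net
outflow $b$. We obtain $g'$ by replacing its arcs with the corresponding walks in
$G$. By~(ii), $w_i(g')\le2\cdot\bigl(2(2w_i(g)+2\alpha t)+t\bigr)$.
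\end{proof}

A circulation can have arbitrarily many fractional edges. We arrange them in a
few undirected paths, round these paths piece by piece, and repair the resulting
imbalance with Lemma~\ref{lem:smallflow}. The first step uses the standard fact
that $k$ budgets can be met on a face of dimension at most $k$ (cf.\ Grandoni et
al.~\cite{GRSZ}).

\begin{theorem}
\label{thm:circ}
Let $y$ be a circulation, and let $\Lambda\ge\max\{k,w(y)\}$. In expected
polynomial time, we can compute an integral circulation $Z\ge\lfloor y\rfloor$
with $w_i(Z)=O(w_i(y)+\log\Lambda)$ for all $i$.
\end{theorem}

\begin{proof}
The proof has three parts.

\emph{Reducing to few pieces.} We write $y$ as a convex combination of integral
circulations between $\lfloor y\rfloor$ and $\lceil y\rceil$ and apply
Lemma~\ref{lem:few}. This gives a circulation $y'\ge\lfloor y\rfloor$ with
$w_i(y')\le2w_i(y)$. Since the selected vectors are integral, the support of $y'$
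has $w$-weight at most $6k\Lambda$. Let $y''$ be a vertex of the polytope of all
circulations $z$ with
\[
\lfloor y'\rfloor\le z\le\lceil y'\rceil
\qquad\text{and}\qquad w_i(z)\le w_i(y')\text{ for all }i .
\]
Let $K$ be the undirected graph formed by the edges on which $y''$ is fractional.
It lies in the support of $y'$.

The real cycle space of $K$ has dimension at most $k$. Otherwise, it would
contain a non-zero vector $d$ with $w_i(d)=0$ for all $i$, and both
$y''\pm\varepsilon d$ would lie in the polytope for small $\varepsilon$. By flow
conservation, $K$ has no vertex of degree one.

We split $K$ at all vertices of degree at least three. This partitions its edges
into \emph{chains}, which are paths or cycles whose inner vertices have degree two
in $K$. There are at most $3k$ chains. Indeed, a component that is a cycle forms
one chain and contributes one to the dimension. Any other component with $r$
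chains has at most $2r/3$ vertices of degree at least three, so it contributes
more than $r/3$.

Traverse a chain in one direction. By flow conservation modulo $1$, there is a
$\theta\in(0,1)$ such that $y''$ has fractional part $\theta$ on all forward edges
and $1-\theta$ on all backward edges. We choose the direction so that
$\theta\le\frac12$. By~\eqref{eq:pieces}, we can cut the chains into $O(k\Lambda)$
light pieces. For a piece $a$, let $\theta_a$ be the value of its chain. Let
$\chi_a$ be $+1$ on its forward edges, $-1$ on its backward edges, and $0$
elsewhere. The pieces are edge-disjoint, and
\begin{equation}\label{eq:theta}
y''(e)\ge\theta_a\quad\text{for every edge $e$ of a piece $a$.}
\end{equation}

\emph{Rounding the pieces.} Independently for every piece, let $\xi(a)$ be
$1-\theta_a$ with probability $\theta_a$, and $-\theta_a$ otherwise. Then
\[
Z_0=y''+\sum_a\xi(a)\chi_a
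\]
is integral, and $Z_0\ge\lfloor y''\rfloor\ge\lfloor y\rfloor$.

Let $U$ consist of $U_0$ and the ends of the pieces, and let
$t=\tau(U)=O(\log\Lambda)$. Let $D$ be the multigraph on $U$ whose arcs are the
pieces, with $p(a)=\theta_a$, and the $U$-segments at rate $t$. We apply
Lemma~\ref{lem:sample} with $c_i(a)=w_i(\chi_a)$ for pieces and $\xi(a)=c_i(a)=0$
for segments. By~(ii) and~\eqref{eq:theta},
\[
w_i(Z_0)\le2w_i(y'')+t\le4w_i(y)+t .
\]

\emph{Restoring balance.} Let $-b$ be the net outflow of $Z_0$. The vector $b$ is
integral, and $\|b\|_1=O(k\Lambda)$ since each piece contributes at most two. Let
$z=y''+t\bar x$, which is a circulation. For every cut $S$ of $G$, we have
\begin{align*}
b(S)&=\xi(\delta_D^-(S\cap U))-\xi(\delta_D^+(S\cap U))\\
&\le\tfrac12p(\delta_D(S\cap U))\le\tfrac12z(\delta(S))=z(\delta^+(S)).
\end{align*}
The first inequality is (i) for $S\cap U$ and its complement in $U$; it is trivial
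if one of them is empty. For the second, every piece or segment with exactly one
end in $S$ contains an edge of $\delta(S)$. So the pieces contribute at most
$y''(\delta(S))$ by~\eqref{eq:theta}, and the segments contribute at most
$t\bar x(\delta(S))$ by~\eqref{eq:seg}.

By Lemma~\ref{lem:flow}, there is a $g$ with $0\le g\le z$ and net outflow $b$. It
satisfies $w_i(g)\le2w_i(y)+2\alpha t$. We apply Lemma~\ref{lem:smallflow} to $g$
with a parameter of size $O(\Lambda^2)$ and obtain an integral $g'$ with net
outflow $b$ and $w_i(g')=O(w_i(y)+\log\Lambda)$. Then $Z=Z_0+g'$ is as required.
\end{proof}

\section{Approximations Based on Sampled Segments}
\label{sec:main}

\subsection{The Algorithm}

Algorithm~\ref{alg} samples segments of the reference tours at rate
$\Theta(\log k)$. This rate suffices to connect and balance the portals. Many
other vertices may be visited too rarely, but each of them only with probability
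$k^{-\Omega(1)}$. We attach them by their edges in a thin tree. These edges are
cheap even with respect to $w$. Thinness provides fractional ways back, which we
round with Theorem~\ref{thm:circ}. The result is a highly connected Eulerian
multigraph, from which we draw a tour.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input a directed graph, weights $w_1,\ldots,w_k$, and a fractional tour $x$
satisfying~\eqref{eq:norm}
\Output a tour $F$
\State compute the reference tours, their combination $\bar x$, and the portals
$U_0$
\State compute a thin spanning tree $T$ for $\bar x$ (Lemma~\ref{lem:thin})
\State round the $U_0$-segments at rate $t=\Theta(\log k)$ randomly to $P$
\State compute an integral circulation $Q$ on $U_0$ with $P\le Q\le3P$; let
$Y=\sum_aQ(a)\cdot a$
\State let $W$ be the set of vertices on fewer than $t/2$ sampled segments
\State let $T_W$ be the set of edges of $T$ with an endpoint in $W$
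\State extend $t\cdot T_W$ to a circulation and round it to $Z$
(Theorem~\ref{thm:circ}); let $H=Y+Z$
\State choose one of $\Theta(t)$ edge-disjoint thin spanning trees of $H$ at
random
\State extend this tree to a random integral circulation $F\le2H$
\end{algorithmic}
\caption{Rounding a fractional tour subject to many budgets.}
\label{alg}
\end{algorithm}

\begin{theorem}
\label{thm:sparse}
Lines 1--7 of Algorithm~\ref{alg} compute, in expected polynomial time, an integer
$t=\Theta(\log k)$ with $t\ge4\kappa$ and an integral circulation $H$ such that
$H(\delta(S))\ge t$ for all cuts $S$ and $w_i(H)=O(t)$ for all $i\in[k]$.
\end{theorem}

\begin{proof}
Since $\bar x(\delta(S))\ge2$ for all cuts, Lemma~\ref{lem:thin} gives a spanning
tree $T$ with
\begin{equation}\label{eq:T}
T(\delta(S))\le\kappa\cdot\bar x(\delta^+(S))\quad\text{for all cuts }S.
\end{equation}
Every edge of $T$ lies on a reference tour, so $w(T)\le6\alpha k^2$
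by~\eqref{eq:ref}. As $|U_0|=O(k^2)$, we can choose an integer $t=\Theta(\log k)$
with
\[
t\ge\tau(U_0),\qquad t\ge4\kappa,\qquad 2e^{-t/8}\cdot6\alpha k^2\le0.1 .
\]

\emph{The sample.} Let $p$ denote the $U_0$-segments at rate $t$, and let $P$ be
their random rounding. We apply Lemma~\ref{lem:sample} with $c_i(a)=w_i(a)$. Since
$p$ is a circulation, (i) gives
\[
\tfrac12p(\delta^+(S))\le P(\delta^+(S))\le\tfrac32p(\delta^+(S))
\]
for all cuts $S$ of $U_0$. Hence, $P(\delta^+(S))\ge t/2$ and
$P(\delta^-(S))\le3P(\delta^+(S))$. By Lemma~\ref{lem:flow}, the circulation $Q$
in line~4 exists. The vector $Y$ is an integral circulation in $G$, and (ii)
yields $w_i(Y)\le3(4\alpha t+t)$.

\emph{The rarely visited vertices.} For a vertex $v$, let $N_v$ be the sum of
$P(a)$ over all segments $a$ that contain $v$. Thus, $W=\{v:N_v<t/2\}$. Every
reference tour visits $v$, so $\Ex N_v\ge t$. Since $N_v$ is a sum of independent
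$\{0,1\}$-valued variables, Chernoff's bound gives $\Pr(v\in W)\le e^{-t/8}$.
Therefore,
\[
\Ex\,w(T_W)\le2e^{-t/8}w(T)\le0.1 ,
\]
and $w(T_W)\le1$ with probability at least $0.9$. With probability at least
$0.88$, this holds together with the properties of $P$ and $Y$ above. We resample
until it does.

By~\eqref{eq:T} and~\eqref{eq:balance}, there is a circulation $y$ with
$t\cdot T_W\le y\le t\cdot T_W+\kappa t\bar x$. It satisfies
$w_i(y)\le t+2\alpha\kappa t$. Theorem~\ref{thm:circ} with $\Lambda=O(kt)$ turns
it into an integral circulation $Z\ge t\cdot T_W$ with $w_i(Z)=O(t)$. So $H=Y+Z$
has the claimed weights.

\emph{The cuts.} Let $S$ be a cut of $G$. If there are portals on both sides, then
at least $t/2$ sampled segments leave $S$, and $Y(\delta(S))\ge t$. Otherwise, we
may assume that $S$ contains no portal, by passing to the complement if necessary.
If $S$ contains a vertex $v\notin W$, then each of the $N_v\ge t/2$ sampled
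segments through $v$ enters and leaves $S$, and again $Y(\delta(S))\ge t$. If
$S\subseteq W$, then $T$ has an edge in $\delta(S)$, and this edge belongs to
$T_W$. Thus, $Z(\delta(S))\ge t$.
\end{proof}

The multigraph $H$ is already a tour of weight $O(\log k)$ in every objective. Its
connectivity lets us keep this bound and reduce the expected weights to a
constant.

\begin{theorem}
\label{thm:main}
Algorithm~\ref{alg} runs in expected polynomial time. Its output is a tour $F$
that always satisfies $w_i(F)=O(\log k)$ for all $i\in[k]$. Moreover,
$\Ex\,w_i(F)=O(1)$ for all $i\in[k]$.
\end{theorem}

\begin{proof}
Fix $H$ and $t$ from Theorem~\ref{thm:sparse}, and let
$s=\lceil t/(4\kappa)\rceil$. We remove spanning trees $T_1,\ldots,T_s$ from the
multigraph $H$ one after another, such that
\[
T_j(\delta(S))\le\frac{2\kappa}t\,H(\delta(S))=\frac{4\kappa}t\,H(\delta^+(S))
\quad\text{for all cuts }S .
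\]
This is possible by Lemma~\ref{lem:thin}: Before each step, we have removed a
fraction of at most $(s-1)\cdot2\kappa/t\le\frac12$ of every cut, so at least
$t/2$ edges remain in it.

We choose $j\in[s]$ uniformly. By~\eqref{eq:balance}, there is a circulation $y$
with $T_j\le y\le T_j+\frac{4\kappa}tH$. By Lemma~\ref{lem:flow}, we can draw an
integral circulation $F$ with $\lfloor y\rfloor\le F\le\lceil y\rceil$ and mean
$y$. It contains $T_j$, so it is a tour.

Since $T_j\le H$ and $t\ge4\kappa$, we have $y\le2H$. As $H$ is integral,
$F\le2H$, which proves the first bound. Since $\sum_jT_j\le H$, we also have
\[
\Ex F\le\frac1sH+\frac{4\kappa}tH\le\frac{8\kappa}tH ,
\]
which proves the second.
\end{proof}

\subsection{Budgets, Pareto Curves, and Norms}
\label{ssec:cor}

\begin{corollary}
\label{cor:budget}
There is a randomized $O(\log k)$-approximation algorithm for multi-criteria ATSP
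whose expected running time is polynomial in the input size, with $k$ part of the
input. If it returns a tour $F$, then $\Ex\,w_i(F)=O(B_i)$ for all $i$.
\end{corollary}

\begin{proof}
We delete every edge that exceeds some budget by itself. Then we search for a
fractional tour $x$ with $w_i(x)\le B_i$ for all $i$. If there is none, then no
tour meets the budgets. Otherwise, we divide each $w_i$ with $B_i>0$ by $B_i$. The
other objectives vanish on all remaining edges. Now~\eqref{eq:norm} holds, and
Theorem~\ref{thm:main} applies.
\end{proof}

Binary search over a common budget gives an $O(\log k)$-approximation for
minimizing $\max_iw_i(F)$. To obtain an $O(\log k)$-approximate Pareto curve, note
that every tour contains a tour with at most $n^2$ edges. So it suffices to run
the algorithm for all choices of $B_i\in\{0,1,2,4,\ldots\}$ with
$B_i\le2n^2\max_ew_i(e)$. Only the number of these calls is exponential in $k$.

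Ehrgott~\cite{E} measured a tour by a norm of its vector of weights. For this
measure, the two bounds of Theorem~\ref{thm:main} can be combined.

\begin{corollary}
For multi-criteria $\Delta$-ATSP and $p\ge1$, we can compute in expected
polynomial time a Hamiltonian cycle $F$ for which the expectation of
$\|(w_1(F),\ldots,w_k(F))\|_p$ is within a factor of $O((\log k)^{1-1/p})$ of the
optimum.
\end{corollary}

\begin{proof}
We compute a fractional tour $x$ that minimizes this convex objective up to a
factor of two and set $B_i=w_i(x)$. Since $x$ contains a unit flow from any vertex
to any other, the triangle inequality gives $w_i(e)\le B_i$ for all edges $e$.
Theorem~\ref{thm:main}, followed by shortcuts, yields a Hamiltonian cycle $F$ with
\[
\Ex\,w_i(F)^p\le(C\log k\cdot B_i)^{p-1}\cdot\Ex\,w_i(F)
\le C^p(\log k)^{p-1}B_i^p
\]
for an absolute constant $C$. We sum over $i$ and apply Jensen's inequality.
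\end{proof}

\section{Lower Bounds}
\label{sec:lower}

We first show that the factor $\log k$ in Theorem~\ref{thm:main} cannot be
improved. Then we show that a large factor remains necessary if every edge is much
lighter than the budgets and counts for only one objective.

Both examples use the following planar graph. Take a complete $d$-ary tree and
number its leaves $1,\ldots,m$ from left to right. The graph has the vertices
$0,\ldots,m$ and the backward edges $(j,j-1)$, which have weight zero in all
objectives. We select some levels of the tree. For every node $\nu$ on a selected
level, with leaves $a+1,\ldots,b$ below it, we add the forward edge $e_\nu=(a,b)$.

The forward edges of one level, together with the backward edges, form a tour. Let
$x$ be the average of these tours. If $h$ levels are selected, then
$x(e_\nu)=1/h$.

A \emph{section} of a node $\nu$ is a set of nodes in the subtree of $\nu$ that
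meets every path from $\nu$ down to a leaf exactly once. Every tour $F$ has to
leave $\{0,\ldots,j-1\}$, so it uses $e_\nu$ for some $\nu$ on the path from the
root to leaf $j$. Hence, the topmost nodes whose edges are used by $F$ form a
section $X_F$ of the root.

\begin{theorem}
\label{thm:gap}
For every $h\ge1$, there is an instance with $k\le2^{6h+1}$ objectives and weights
in $\{0,1\}$ in which some convex combination of tours has weight at most $2$ in
every objective, while every tour has weight greater than $h$ in some objective.
\end{theorem}

\begin{proof}
We take the binary tree of depth $2h$ and select the levels $h+1,\ldots,2h$. For
every node and every section $X$ of it that consists of at most $2h$ nodes on
selected levels, we introduce an objective $w_X$. It gives weight $1$ to the edges
$e_\nu$ with $\nu\in X$ and weight $0$ to all others. Then $w_X(x)\le2$.

The sections of a node with $s$ elements correspond to full binary trees with $s$
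leaves, of which there are at most $4^{s-1}$. So there are at most
$2^{2h+1}\cdot4^{2h}=2^{6h+1}$ objectives.

Let $F$ be a tour. Then $|X_F|\ge2^{h+1}>2h$. Starting at the root, we repeatedly
move to a child whose subtree contains at least half of the current elements of
$X_F$. We stop as soon as at most $2h$ elements remain. They form a section $X$ of
the current node, and $|X|>h$. Thus, $w_X(F)>h$.
\end{proof}

\begin{theorem}
\label{thm:light}
For all $d\ge h\ge2$, there is an instance with $k<d^h$ objectives, weights in
$\{0,1\}$, and pairwise disjoint supports in which some convex combination of
tours has weight $d/h$ in every objective, while every tour has weight at least
$d$ in some objective.
\end{theorem}

\begin{proof}
We use the set system of sibling groups in a tree, which is familiar from
Hoffman's example in discrepancy theory. Take the $d$-ary tree of depth $h$ and
select all levels except the root. For every inner node, one objective counts the
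edges of its $d$ children. Each objective has value $d/h$ at $x$. For a tour $F$,
all siblings of a deepest node of $X_F$ belong to $X_F$. So some objective has
value at least $d$.
\end{proof}

These bounds concern rounding. For arbitrary algorithms, consider a directed cycle
in which every edge is replaced by a group of parallel edges. Every tour contains
an edge of each group, and any choice of one edge per group is a tour. Minimizing
$\max_iw_i(F)$ is then the min-max representatives selection problem. Kasperski et
al.~\cite{KKZ} showed that this problem has no
$O(\log^{1-\varepsilon}k)$-approximation for any $\varepsilon>0$ unless
$\mathsf{NP}$ has quasi-polynomial-time algorithms. The same therefore holds for
multi-criteria ATSP. For randomized approximations, the assumption has to exclude
randomized algorithms as well.

\section{Concluding Remarks}

\subsection{Comparing the Approximation Ratios}

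Our ratio improves exponentially on the ratio $O(k)$ obtained by adding up the
objectives. It improves on the ratio $O(\log n+\log k)$ of edge sampling whenever
$k=n^{o(1)}$. For $k=n^{\Omega(1)}$, the two worst-case ratios have the same
order, and Theorem~\ref{thm:gap} shows that no rounding procedure does better.

Theorems~\ref{thm:main} and~\ref{thm:gap} together determine the integrality gap
of the Held--Karp relaxation with $k$ budgets, after edges exceeding a budget have
been deleted. It is $\Theta(\log k)$, whereas it is $O(\log k/\log\log k)$ in
undirected graphs. The difference is larger for small edge weights. If no edge
uses more than a $1/\log k$ fraction of any budget, then tree rounding~\cite{CVZ}
gives a constant ratio for STSP. For ATSP, Theorem~\ref{thm:light} with $d=h^3$
leaves a gap of $\Omega(\log k/\log\log k)$.

\subsection{Open Problems}

We have not closed the gap between the ratio $O(\log k)$ and the hardness bound
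$\log^{1-\varepsilon}k$. A better algorithm would need a relaxation that excludes
some convex combinations of tours.

Our lower bounds do not satisfy the triangle inequality. We do not know whether
multi-criteria $\Delta$-ATSP with unbounded $k$ admits a ratio of $o(\log k)$, or
a constant ratio for the $\ell_p$-norm of the objectives when $p>1$ is fixed. It
also remains open whether Algorithm~\ref{alg} can be derandomized.

\end{document}
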